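\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{defn}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[equation]{Note}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Gr}{\mathit{Grpd}}
\newcommand{\Cat}{\mathit{Cat}}
\newcommand{\Fib}{\Gr/\cC}
\newcommand{\Pre}{P(\cC,\Gr)}
\newcommand{\Shv}{\mathit{Sh}(\cC,\Gr)}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\holim}{holim}
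\DeclareMathOperator{\hocolim}{hocolim}

\begin{document}

\title{A Direct Construction of the Homotopy Theory of Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hollander's theorem that the stacks on a site are the
fibrant objects of Quillen equivalent simplicial model structures on categories
fibered in groupoids, on presheaves of groupoids, and on sheaves of groupoids.
One argument handles all three categories. The fibrations are described
explicitly, the factorizations are given by formulas built from ordinary
sheafification, and the lifting axiom follows from the factorizations.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to prove the main theorem of \cite{Ho} using little more
than the Yoneda lemma and the sheafification of presheaves of sets.

Let $\cC$ be a small site. Stacks on $\cC$ can be sought among categories fibered
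in groupoids, presheaves of groupoids, or sheaves of groupoids. The three
settings are connected by adjoint pairs
\[
p:\Pre\rightleftarrows\Fib:\Gamma,\qquad \sh:\Pre\rightleftarrows\Shv:i,
\]
where $p$ is the Grothendieck construction, $\Gamma E(X)=\Hom(\cC/X,E)$, and $i$ is
the inclusion.

\begin{defn}\label{def-stack}
An object $E$ of $\Fib$ is a {\bf stack} if, for each cover $\{U_i\to X\}$,
restriction is an equivalence from the fiber $E_X$ to the groupoid of descent data
\cite[Definition 4.1]{DM}. A presheaf or sheaf of groupoids $F$ is a {\bf stack} if,
for each cover, the map
\[
\xymatrix@C=1.5pc{F(X)\ar[r] & \holim\Bigl(\prod F(U_i)\ar@2{->}[r] &
\prod F(U_{ij})\ar@3{->}[r] & \prod F(U_{ijk})\cdots\Bigr)}
\]
is an equivalence \cite[Definition 1.3]{Ho}.
\end{defn}

We prove the following two results of Hollander.

\begin{thm}[{\cite[Theorem 1.1]{Ho}}]\label{thm-holim}
An object $E$ of $\Fib$ is a stack if and only if the presheaf $\Gamma E$ is a stack.
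\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{Ho}}]\label{thm-main}
Each of $\Fib$, $\Pre$ and $\Shv$ carries a simplicial model structure whose fibrant
objects are exactly the stacks. For these structures $(p,\Gamma)$ and $(\sh,i)$ are
Quillen equivalences. The four functors preserve stacks, so both adjunctions
restrict to the full subcategories of stacks.
\end{thm}

The weak equivalences will be the local equivalences, and the fibrations will be
the levelwise fibrations which satisfy a relative form of descent. These are the
model structures of \cite{Ho} (Proposition \ref{prop-same}).

Here is the idea. A descent datum in a presheaf of the form $\Gamma E$ is isomorphic
to a strictly compatible family of objects, and strictly compatible families can be
glued in any sheaf. As a result, the composite
\[
\widehat F=\sh\,\Gamma\,p\,\sh F
\]
of the functors in the theorem is always a stack. A map $A\to B$ then factors through
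$\widehat A\times^h_{\widehat B}B$ as a local equivalence followed by a fibration. Since
a fibration which is a local equivalence is a levelwise equivalence, this
factorization reduces every lifting problem to one against a fully faithful map
which is surjective on objects. Such a problem concerns objects only.

\subsection{Relation to other work}

Model structures related to stacks were first constructed by Joyal and Tierney
\cite{JT}; see also Jardine \cite{Ja}. Their fibrant objects satisfy a stronger
condition than descent. Hollander proves Theorem \ref{thm-main} in stages. She builds
levelwise model structures by the small object argument, proves left properness by
analyzing pushouts of categories, and applies Hirschhorn's existence theorem for
localizations. To reach sheaves she then identifies the weak equivalences, using
the theory of hypercovers of \cite{DHI}. None of these steps occurs below. In
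particular we neither use nor reprove her comparison with simplicial presheaves.

The closest work to ours is that of Stanculescu \cite{St}, who treats arbitrary
fibered categories and also avoids simplicial presheaves. He sets up a levelwise
generalized model structure, localizes it using the associated stack and its
consequences from \cite[II.2]{Gi}, and obtains the structure on sheaves by a further
path object argument. Here there is no localization step and no transfer step, and
the theory of the associated stack is not assumed. Its existence is proved in
Section \ref{sec-stackify}. Its universal property is never needed, and comes out
as a consequence (Remark \ref{rem-univ}).

What is new is the route through the theorem; most of the ingredients have earlier
sources. The pair $(p,\Gamma)$, the use of sieves, and the construction of associated
stacks by way of sheaves of categories go back to Giraud \cite{Gi}. That
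sheafification does not change a stack up to equivalence is recorded in
\cite[Lemma 3.1.5]{Br}, with credit to Awodey. Relative descent is used to define
fibrations, in a bicategorical setting, by Pronk and Warren \cite{PW}. Factoring a
map by pulling back from a fibrant replacement is the method of Bousfield and
Friedlander \cite[Appendix A]{BF}, and our proof of the lifting axiom is a variant of
the usual retract argument.

\subsection{Contents}

Section 2 collects standard facts which do not involve the topology. Section 3
proves Theorem \ref{thm-holim} and introduces descent for maps. Section 4 treats
local equivalences and constructs $\widehat F$. Section 5 proves Theorem
\ref{thm-main}. Appendix A shows that $\Fib$ has all small limits and colimits.

\subsection{Notation and Assumptions}

The topology on $\cC$ is given by covering families, which include the isomorphisms
and are stable under base change and composition. \emph{Locally} means after
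restriction to the members of some cover. A \emph{covering sieve} will always mean
a subpresheaf $R\subset X$ generated by a cover. We identify $X\in\cC$ with the
presheaf it represents, and sets with discrete groupoids. Groupoids and fibered
categories are small.

A sheaf of groupoids is a presheaf of groupoids whose objects and arrows form
sheaves, and $\sh$ sheafifies both. Recall that sheafification is left exact, and
that it inverts exactly the \emph{locally bijective} maps: those for which each
section of the target is locally in the image, and sections with the same image are
locally equal (see \cite[Chapter III]{MM}).

Throughout, $\cM$ is any one of $\Fib$, $\Pre$, $\Shv$. For $A\in\cM$ we write $A_X$
for the fiber, or the value, at $X$. A map has a property \emph{levelwise} if each
$A_X\to B_X$ has it. We write $\Hom(A,B)$ for the \emph{groupoid} of maps. Model
categories are as in \cite{Hi}, so they have all small limits and colimits and
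functorial factorizations.

\section{Groupoids and Categories Fibered in Groupoids}

This section fixes the elementary constructions used later. All of it is classical.

\subsection{Groupoids}\label{sec-gpd}

A functor $q:G\to H$ of groupoids is a \emph{fibration} if every arrow out of $qx$
lifts to an arrow out of $x$. It is a \emph{trivial fibration} if it is also an
equivalence; equivalently, if it is fully faithful and surjective on objects. The
functor $q$ is a fibration or an equivalence exactly when its nerve $Nq$ is a Kan
fibration or a weak equivalence. The fundamental groupoid $\pi$ is left adjoint to
$N$ and preserves finite products, so $N(G^{\pi K})=(NG)^K$.

The \emph{homotopy pullback} $G\times^h_HG'$ of $f:G\to H$ and $f':G'\to H$ is the
groupoid of triples $(x,x',fx\cong f'x')$. If $f$ is a fibration, the inclusion of the
strict pullback is an equivalence. A commutative square is \emph{homotopy cartesian}
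if the map from its initial corner to the homotopy pullback is an equivalence. These
squares are closed under retracts and under $(-)^G$, and they satisfy the same
pasting and cancellation law as ordinary pullback squares.

\subsection{The Adjoint Pair $(p,\Gamma)$}\label{sec-adj}

A functor $E\to\cC$ is \emph{fibered in groupoids} if
\begin{enumerate}
\item[(a)] for $e$ over $X$, each $V\to X$ lifts to an arrow with target $e$;
\item[(b)] for $e'\to e\leftarrow e''$ over $V'\to X\leftarrow V''$, each map $V'\to V''$
over $X$ lifts uniquely to a map $e'\to e''$ over $e$.
\end{enumerate}
These form the full subcategory $\Fib$ of $\Cat/\cC$. Isomorphisms between maps are
required to lie over identities. We use two textbook facts
\cite[Sections 3.5 and 3.6]{Vi}.
\begin{enumerate}
\item[(F1)] Evaluation at $\id_X$ is a trivial fibration $\Gamma E(X)\to E_X$.
\item[(F2)] A levelwise fully faithful map in $\Fib$ is fully faithful, and a levelwise
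equivalence has an inverse up to isomorphism.
\end{enumerate}
Applying (F2) to the map from $A$ onto its essential image gives:
\begin{enumerate}
\item[(F3)] If $f:A\to B$ in $\Fib$ is levelwise fully faithful, then every map to $B$
with values in the levelwise essential image of $f$ factors through $f$ up to
isomorphism.
\end{enumerate}

For a presheaf $F$, the category $pF$ has objects $(X,a)$ with $a\in F(X)$, and arrows
$(f,\alpha):(V,b)\to(X,a)$ with $f:V\to X$ and $\alpha:b\to f^*a$. Thus
$(pF)_X=F(X)$ and $pX=\cC/X$.

\begin{lemma}\label{lem-adj}
Let $F\in\Pre$ and $E\in\Fib$.
\begin{enumerate}
\item There is a natural isomorphism $\Hom(pF,E)\cong\Hom(F,\Gamma E)$. The counit
$\eps:p\Gamma E\to E$ is a levelwise trivial fibration, and the unit $F\to\Gamma pF$
is a levelwise equivalence.
\item Every map $y:pF\to p\Gamma E$ is isomorphic to $pz$ for some $z:F\to\Gamma E$.
\item A map $q:E\to B$ in $\Fib$ is a levelwise fibration if and only if $\Gamma q$ is.
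\end{enumerate}
\end{lemma}

\begin{proof}
(1) Send $u:pF\to E$ to the map $a\mapsto u\circ pa$, where $a\in F(X)=\Hom(X,F)$. The
inverse sends $v:F\to\Gamma E$ to the functor
\[
(X,a)\mapsto v(a)(\id_X),\qquad
(f,\alpha)\mapsto v(a)(f\to\id_X)\circ v(\alpha)_{\id_V},
\]
and acts on isomorphisms by evaluation at $\id_X$. On fibers the counit is
evaluation and the unit is a section of evaluation, so (F1) applies.

(2) Let $z$ be adjoint to $\eps y$. Then $\eps\circ pz=\eps\circ y$, and $\eps$ is
invertible up to isomorphism by (F2).

(3) Suppose $q$ is a levelwise fibration and $s\in\Gamma E(X)$. To lift an isomorphism
out of $qs$, lift each component and conjugate $s$ by these lifts. Conversely, by
(F1) an arrow $qe\to b$ of $B_X$ is the value at $\id_X$ of an isomorphism out of
$qs$, for some $s$ with $s(\id_X)=e$. Lift this along $\Gamma q$ and evaluate.
\end{proof}

For a presheaf $T$ and $E\in\Fib$ we put
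\[
E[T]=\Hom(pT,E)\cong\Hom(T,\Gamma E),
\]
and for a presheaf or sheaf $F$ we put $F[T]=(pF)[T]$. By (F2), \emph{the groupoid $A[T]$
takes levelwise equivalences in either variable to equivalences}.

\subsection{Levelwise Constructions}\label{sec-level}

The category $\cM$ is tensored and cotensored over groupoids. The tensor is
$A\times G$, sheafified in the case of $\Shv$. The cotensor has $(A^G)_X=(A_X)^G$; in
$\Fib$, its arrows over $f$ are the natural transformations with all components over
$f$. So $\cM$ is a simplicial category with mapping spaces $N\Hom(A,B)$, and tensors and
cotensors with a simplicial set $K$ are those with $\pi K$.

The pullback of a levelwise fibration $q:E\to B$ along any map $D\to B$ is computed
levelwise. This needs comment only in $\Fib$, where we must see that the pullback in
$\Cat/\cC$ satisfies (a) and (b). Condition (b) passes to limits. For (a), lift the
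given arrow to $D$ and to $E$. The two images in $B$ differ by an isomorphism in a
fiber, which we lift along $q$ and use to correct the arrow in $E$.

Hence $\cM$ has levelwise homotopy pullbacks
$A\times^h_BD=(A\times D)\times_{B\times B}B^{\Delta^1}$. We call the projection to $D$
a \emph{homotopy base change} of $A\to B$. Cotensors and homotopy pullbacks are preserved
by $i$ and $p$, by inspection, and by $\Hom(E,-)$. So they are preserved by $\Gamma$ and
by $A\mapsto A[T]$.

Finally, let $B\in\cM$ and let $O\to\ob B$ be a surjection of sets (for $\Fib$), or a
levelwise surjection of presheaves or sheaves (in the other two cases). Define
$B\langle O\rangle\in\cM$ to have objects $O$, the arrows between two objects being the
arrows between their images in $B$. The map $B\langle O\rangle\to B$ is a levelwise
trivial fibration.

\section{Stacks}

We first restate both halves of Definition \ref{def-stack} in terms of sieves. The
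restatement has an evident version for maps.

\subsection{The Homotopy Sheaf Condition}

\begin{prop}\label{prop-sieve}
An object $A\in\cM$ is a stack if and only if $A[X]\to A[R]$ is an equivalence for
every covering sieve $R\subset X$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop-sieve} and Theorem \ref{thm-holim}]
Let $\{U_i\to X\}$ generate $R$, and let $U_\bullet$ be the simplicial presheaf with
$U_n=\coprod U_{i_0}\times_X\dots\times_XU_{i_n}$. For each $V$, the simplicial set
$U_\bullet(V)$ is the nerve of the equivalence relation defined by the surjection
$U_0(V)\to R(V)$. So the presheaf of groupoids $\pi U_\bullet$ has objects $U_0$ and
arrows $U_1$, and $\pi U_\bullet\to R$ is a levelwise equivalence.

Let $\hocolim U_\bullet=\int^{n}U_n\times\pi N(\Delta/[n])$. Its value at $V$ is
$\pi N(\Delta/Y)$, where $\Delta/Y$ is the category of simplices of $Y=U_\bullet(V)$.
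For every simplicial set $Y$ the last vertex map $N(\Delta/Y)\to Y$ is a weak
equivalence \cite[Section 18.9]{Hi}. So $\hocolim U_\bullet\to\pi U_\bullet$ is also a
levelwise equivalence, and for $E\in\Fib$ we obtain
\[
E[X]\longrightarrow E[R]\xrightarrow{\ \sim\ }E[\pi U_\bullet]
\xrightarrow{\ \sim\ }E[\hocolim U_\bullet].
\]

The last term is $\int_n\Hom(U_n,\Gamma E)^{\pi N(\Delta/[n])}$, which is by definition
the homotopy limit of Definition \ref{def-stack} for $\Gamma E$. By the Yoneda lemma, a
map $\pi U_\bullet\to\Gamma E$ consists of objects $a_i\in\Gamma E(U_i)$ and isomorphisms
$a_i|_{U_{ij}}\cong a_j|_{U_{ij}}$ satisfying the cocycle condition, and an isomorphism of
maps is a compatible family $a_i\cong a_i'$. The equivalences (F1) commute with
restriction up to the canonical isomorphisms between pullbacks, so they carry
$E[\pi U_\bullet]$ by an equivalence to the groupoid of descent data for $E$. This
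proves Theorem \ref{thm-holim}, and the proposition for $\Fib$.

Homotopy limits of groupoids preserve equivalences of diagrams
\cite[Theorem 18.5.3]{Hi}. Thus a presheaf $F$ is a stack if and only if $\Gamma pF$ is,
that is, if and only if $pF$ is. This gives the other two cases.
\end{proof}

Call $A$ a \emph{prestack} if each $A[X]\to A[R]$ is fully faithful. For a presheaf $F$ and
$a,a'\in F(X)$, let $\Isom(a,a')$ be the presheaf on $\cC/X$ whose sections over $V$ are
the arrows $a|_V\to a'|_V$. An arrow $a|_R\to a'|_R$ in $\Hom(R,F)$ is just a matching
family in $\Isom(a,a')$. So $E\in\Fib$ is a prestack if and only if the $\Isom$
presheaves of $\Gamma E$ are sheaves. By the levelwise equivalence $F\to\Gamma pF$, a
presheaf $F$ is a prestack if and only if its own $\Isom$ presheaves are sheaves. In
particular, \emph{every sheaf of groupoids is a prestack}.

\subsection{Descent for Maps}

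\begin{defn}\label{def-fib}
A map $A\to B$ in $\cM$ {\bf satisfies descent} if the square
\[
\xymatrix{A[X]\ar[r]\ar[d]&A[R]\ar[d]\\ B[X]\ar[r]&B[R]}
\]
is homotopy cartesian for every covering sieve $R\subset X$. A {\bf fibration} is a
levelwise fibration which satisfies descent.
\end{defn}

By Proposition \ref{prop-sieve}, the map from $A$ to the terminal object is a
fibration exactly when $A$ is a stack.

\begin{lemma}\label{lem-desc}\
\begin{enumerate}
\item Levelwise equivalences satisfy descent. If $g$ satisfies descent, then $f$ does
if and only if $gf$ does.
\item Descent is stable under retracts, cotensors and homotopy base change.
\item Fibrations are stable under composition, retracts, cotensors and pullback.
\item Every map from a stack to a prestack satisfies descent.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the properties of homotopy cartesian squares in Section
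\ref{sec-gpd}. For example, if $A\to B$ satisfies descent and $Q=A\times^h_BD$, then
\[
Q[X]=A[X]\times^h_{B[X]}D[X]\simeq A[R]\times^h_{B[R]}D[X]\simeq Q[R]\times^h_{D[R]}D[X].
\]
Part (3) follows, since the pullback of a levelwise fibration maps by a levelwise
equivalence to the homotopy pullback.

For (4), the projection $A[R]\times^h_{B[R]}B[X]\to A[R]$ is fully faithful because $B$
is a prestack. Its composite with the map from $A[X]$ is an equivalence because $A$ is
a stack. Hence both maps are equivalences.
\end{proof}

\section{Local Equivalences}

This section contains the two arguments in which something is glued, Propositions
\ref{prop-whitehead} and \ref{prop-stackify}.

\subsection{Basic Properties}

The following are the local lifting conditions of \cite[Section 5]{Ho}.

\begin{defn}\label{def-loc}
A map $f:F\to G$ of presheaves or sheaves of groupoids is a {\bf local equivalence} if,
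for every $X$,
\begin{enumerate}
\item[(i)] each object of $G(X)$ is locally isomorphic to an object in the image of $f$;
\item[(ii)] $\Isom(a,a')\to\Isom(fa,fa')$ is locally bijective for all $a,a'\in F(X)$.
\end{enumerate}
A map $f$ in $\Fib$ is a local equivalence if $\Gamma f$ is.
\end{defn}

\begin{lemma}\label{lem-loc}\
\begin{enumerate}
\item Levelwise equivalences and the maps $F\to\sh F$ are local equivalences.
\item Local equivalences are closed under retracts and satisfy two-out-of-three.
\item Local equivalences are stable under homotopy base change.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $\Gamma$ or $i$, we may work with presheaves. Part (1) holds because
$F\to\sh F$ is locally bijective on objects and on arrows.

(2) Closure under retracts and composition is immediate. Suppose $g$ and $gf$ are local
equivalences. Then $f$ satisfies (ii), by two-out-of-three for local bijections. Given
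an object $b$, locally $gb\cong gfa$ for some $a$, and this isomorphism lifts locally
along $g$. So $f$ satisfies (i). Suppose instead that $f$ and $gf$ are local
equivalences. Then $g$ satisfies (i), and satisfies (ii) for pairs of the form
$(fa,fa')$. Every pair is locally isomorphic to one of these, and (ii) is a local
condition.

(3) Let $f:A\to B$ be a local equivalence and $g:D\to B$ any map. For $d\in D(X)$, locally
$gd\cong fa$, which is (i) for $A\times^h_BD\to D$. The $\Isom$ presheaf of two objects
$(a,d,\phi)$ and $(a',d',\phi')$ is
\[
\Isom(a,a')\times_{\Isom(fa,fa')}\Isom(d,d'),
\]
and local bijections are stable under pullback. This gives (ii).
\end{proof}

By (1) and (2), applied to the unit $F\to\Gamma pF$, the functor $p$ preserves local
equivalences.

\begin{prop}\label{prop-whitehead}
A local equivalence which satisfies descent is a levelwise equivalence.
\end{prop}

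\begin{proof}
Applying $p$, we may assume that the map $f:A\to B$ is in $\Fib$. By (F1) it suffices to
show that each $A[X]\to B[X]$ is an equivalence. We know that
\[
c_R:A[X]\to A[R]\times^h_{B[R]}B[X]
\]
is an equivalence for every covering sieve $R$. Let $a,a'\in A[X]$.

Two arrows $a\to a'$ with the same image in $B[X]$ agree on some $R$, by (ii). They then
have the same image under $c_R$, so they are equal. Thus $\Gamma f$ is levelwise faithful.

An arrow $\beta:fa\to fa'$ lifts over each member of some $R$, by (ii). By faithfulness
the lifts are compatible, so together with $\beta$ they form an arrow $c_Ra\to c_Ra'$.
This comes from an arrow $a\to a'$ lifting $\beta$. Thus $\Gamma f$, and so $f$, is
levelwise fully faithful.

Let $b\in B[X]$. By (i) there is an $R$ such that $b|_R:pR\to B$ has values in the
essential image of $f$. By (F3) there are $x\in A[R]$ and $\phi:fx\cong b|_R$. Then
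$(x,b,\phi)\cong c_Ra$ for some $a\in A[X]$, and $fa\cong b$.
\end{proof}

\begin{cor}\label{cor-sh}
If a presheaf $F$ is a stack, then so is $\sh F$.
\end{cor}

\begin{proof}
The map $F\to\sh F$ is a local equivalence from a stack to a prestack. By Lemma
\ref{lem-desc}(4) and Proposition \ref{prop-whitehead} it is a levelwise equivalence.
\end{proof}

\begin{note}
It matters here that the target is a prestack, a hypothesis which should be added to
\cite[Corollary 5.9]{Ho}. On the open subsets of a circle, the zero map
$\ast\to H^1(-,\mathbb Z)$ of presheaves of sets is a local equivalence out of a stack,
but not a levelwise equivalence.
\end{note}

\subsection{Stackification}\label{sec-stackify}

\begin{prop}\label{prop-stackify}
If $E\in\Fib$ is a prestack, then $H=\sh\Gamma E$ is a stack.
\end{prop}

\begin{proof}
Both $\Gamma E$ and $H$ are prestacks. The map $\theta:\Gamma E\to H$ therefore induces
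local bijections between $\Isom$ \emph{sheaves}, and so it is levelwise fully faithful.
As $H$ is a prestack, we need only show that $H[X]\to H[R]$ is essentially surjective
for each covering sieve $R\subset X$.

Let $x:pR\to pH$ be given. Each object of $H$ is locally in the image of $\theta$. By
refining a cover which generates $R$, we find a covering sieve $R'\subset R$ on which $x$
has values in the essential image of $p\theta$. By (F3), $x|_{R'}\cong p\theta\circ y$ for
some $y:pR'\to p\Gamma E$. By Lemma \ref{lem-adj}(2), $y\cong pz$ for a map of presheaves
$z:R'\to\Gamma E$. Since $H$ is a sheaf, $\theta z$ extends to $h:X\to H$. Now $ph\in H[X]$,
and $(ph)|_{R'}\cong x|_{R'}$.

This isomorphism extends to $R$, because $H[R]\to H[R']$ is fully faithful. Indeed, as
$f:V\to X$ runs through $pR$ we have $R=\colim V$ and $R'=\colim f^*R'$ in presheaves.
So $H[R]\to H[R']$ is the limit of the fully faithful functors $H[V]\to H[f^*R']$.
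\end{proof}

\begin{cor}\label{cor-hat}
There are a functor $A\mapsto\widehat A$ on $\cM$, with values in stacks, and a natural
local equivalence $\eta:A\to\widehat A$.
\end{cor}

\begin{proof}
For a presheaf or a sheaf $F$, let $\eta$ be the composite
\[
F\to\sh F\to\Gamma p\sh F\to\sh\Gamma p\sh F=\widehat F.
\]
Each map is a local equivalence by Lemma \ref{lem-loc}(1). The target is a sheaf, and it
is a stack because $p\sh F$ is a prestack.

For $E\in\Fib$, put $SE=p\,\widehat{\Gamma E}$, and choose a section $s_E$ of the
surjective equivalence $\eps:p\Gamma E\to E$. Then $p\eta\circ s_E:E\to SE$ is a local
equivalence to a stack. To make it strictly natural, factor it through
$\widehat E=SE\langle\ob E\amalg\ob SE\rangle$, which is levelwise equivalent to $SE$. For
$f:E\to E'$ there is a unique isomorphism $\sigma_f:p\Gamma f\circ s_E\cong s_{E'}\circ f$ with
$\eps\sigma_f=\id$. Let $\widehat f$ be $f\amalg Sf$ on objects. On arrows let it be $Sf$,
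conjugated by $p\eta(\sigma_f)$ at those endpoints which lie in $\ob E$. Then $E\to\widehat E$
is natural, and $f\mapsto\widehat f$ is functorial by the uniqueness of $\sigma_f$.
\end{proof}

\section{Model Structures}

We now prove Theorem \ref{thm-main}. The \emph{weak equivalences} of $\cM$ are the local
equivalences, and the \emph{fibrations} are those of Definition \ref{def-fib}. By
Proposition \ref{prop-whitehead} and Lemmas \ref{lem-desc}(1) and \ref{lem-loc}(1), the
maps belonging to both classes are exactly the levelwise trivial fibrations. We call
these simply trivial fibrations. The \emph{cofibrations} are the maps with the left
lifting property against them.

\subsection{The Factorizations}

\begin{lemma}\label{lem-fact}
Every map $f:A\to B$ in $\cM$ factors functorially
\begin{enumerate}
\item as a cofibration followed by a trivial fibration;
\item as a local equivalence followed by a fibration.
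\end{enumerate}
\end{lemma}

\begin{proof}
(1) In $\Fib$ let $O=\ob A\amalg\ob B$. In $\Pre$ let
\[
O=\ob A\ \amalg\coprod_{X\in\cC,\ b\in\ob B(X)}X,
\]
and in $\Shv$ take the sheafification of this. In each case $f$ factors as
$A\to B\langle O\rangle\to B$, and the second map is a trivial fibration. Trivial
fibrations are fully faithful, so a lifting problem against one is solved as soon as it
is solved on objects. For $\ob A\to O$ this means choosing one preimage for each index
$b$, which is possible because trivial fibrations are levelwise surjective on objects.
So the first map is a cofibration.

(2) The naturality square of $\eta$ gives a factorization
\[
A\xrightarrow{\ j\ }\widehat A\times^h_{\widehat B}B\xrightarrow{\ q\ }B.
\]
Like any projection from a homotopy pullback, $q$ is a levelwise fibration. It is a
homotopy base change of the map of stacks $\widehat f$, so it satisfies descent by Lemma
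\ref{lem-desc}(2) and (4). The projection to $\widehat A$ is a homotopy base change of
$\eta_B$, hence a local equivalence, and its composite with $j$ is $\eta_A$. So $j$ is a
local equivalence.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

\begin{proof}[The model category axioms]
The category $\cM$ has small limits and colimits; this is standard for presheaves and
sheaves, and is Proposition \ref{prop-bicomplete} for $\Fib$. The retract and
two-out-of-three axioms follow from Lemmas \ref{lem-desc}(3) and \ref{lem-loc}(2) and the
definition of cofibrations. One factorization is Lemma \ref{lem-fact}(1). For the other,
apply Lemma \ref{lem-fact}(2), and then apply Lemma \ref{lem-fact}(1) to the local
equivalence. The resulting cofibration is a local equivalence by two-out-of-three, and
the remaining two maps compose to a fibration.

One lifting axiom holds by definition. For the other, consider a square
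\[
\xymatrix{A\ar[r]\ar[d]_k&E\ar[d]^q\\ B\ar[r]&Y}
\]
in which $q$ is a fibration and $k$ is both a cofibration and a local equivalence. Factor
$A\to B\times_YE$ as a local equivalence $j:A\to T$ followed by a fibration. The composite
$r:T\to B\times_YE\to B$ is a fibration by Lemma \ref{lem-desc}(3), and it is a local
equivalence because $rj=k$. So $r$ is a trivial fibration. Since $k$ is a cofibration,
there is a map $t:B\to T$ with $rt=\id$ and $tk=j$. The composite $B\to T\to E$ is the
required lift.

We saw after Definition \ref{def-fib} that the fibrant objects are the stacks.
\end{proof}

\begin{proof}[The simplicial axiom]
Let $q:E\to B$ be a fibration and $K\subset L$ an inclusion of simplicial sets. Consider
\[
E^L\xrightarrow{\ u\ }E^K\times_{B^K}B^L\xrightarrow{\ v\ }B^L.
\]
The maps $v$ and $vu$ are fibrations by Lemma \ref{lem-desc}(3), so $u$ satisfies descent by
Lemma \ref{lem-desc}(1). All terms are computed levelwise. Taking nerves and using the
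corresponding axiom for simplicial sets, we see that $u$ is a levelwise fibration, and
that it is levelwise trivial if $q$ is trivial or $K\to L$ is a weak equivalence.
\end{proof}

\begin{proof}[The adjoint pairs]
The right adjoints $i$ and $\Gamma$ preserve and reflect weak equivalences by definition,
and $i$ preserves fibrations by definition. The functor $\Gamma$ preserves levelwise
fibrations by Lemma \ref{lem-adj}(3). It preserves descent because the counit gives
natural equivalences $(\Gamma E)[T]\to E[T]$. So both pairs are Quillen pairs. Their units
$F\to\sh F$ and $F\to\Gamma pF$ are weak equivalences for every $F$. Hence a map
$\sh F\to G$ or $pF\to E$ is a weak equivalence if and only if its adjoint is, and both
pairs are Quillen equivalences.

Finally, $i$ preserves stacks by definition, $\Gamma$ by Theorem \ref{thm-holim}, $p$ by
Proposition \ref{prop-sieve}, and $\sh$ by Corollary \ref{cor-sh}.
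\end{proof}

\subsection{Comparison with the Localized Structures}

For the trivial topology, every map satisfies descent and every local equivalence is
levelwise. By (F1) and Lemma \ref{lem-adj}(3), Theorem \ref{thm-main} then gives the
levelwise model structures and the Quillen equivalence of \cite[Theorem 1.2]{Ho}.

\begin{prop}\label{prop-same}
For every topology, the three model structures above are those of \cite[Theorem 1.4]{Ho}.
\end{prop}

\begin{proof}
On $\Pre$, Hollander's structure is the left Bousfield localization of the levelwise one at
the maps $\hocolim U_\bullet\to X$. On $\Fib$ it is the localization at their images under
$p$. So her cofibrations are ours, and her fibrant objects are the stacks. In a simplicial
model category, a map of cofibrant objects is a weak equivalence if and only if it induces
weak equivalences of mapping spaces into all fibrant objects \cite[Section 9.7]{Hi}. Since
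Lemma \ref{lem-fact}(1) gives cofibrant replacements for both structures, the weak
equivalences also agree. On $\Shv$, in \cite{Ho} as here, weak equivalences and fibrations
are created by $i$.
\end{proof}

\begin{remark}\label{rem-univ}
Every object of $\Fib$ is cofibrant, since lifts against a trivial fibration can be chosen
object by object. So for any stack $E'$ the weak equivalence $\eta$ induces an equivalence
$\Hom(\widehat E,E')\to\Hom(E,E')$. This is the universal property of the associated stack.
\end{remark}

\appendix

\section{Limits and Colimits in $\Fib$}

We impose conditions (a) and (b) of Section \ref{sec-adj} one at a time. The subcategory
$E^\circ$ below is the one used to construct limits in \cite[Appendix A]{Ho}. Viewing it as
a coreflection takes care of colimits as well.

\begin{prop}\label{prop-bicomplete}
The category $\Fib$ has all small limits and colimits.
\end{prop}

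\begin{proof}
Having all small limits and colimits passes to full reflective subcategories and, dually,
to full coreflective ones. Let $\cQ\subset\Cat/\cC$ be the full subcategory defined by (b).
This condition says that, for each functor $[2]\to\cC$, maps over $\cC$ extend uniquely along
the inclusion $(0\to2\leftarrow1)\subset[2]$. In a locally presentable category, such as
$\Cat/\cC$, the objects with the unique extension property along a set of maps form a
reflective subcategory \cite[Theorem 1.39]{AR}. So $\cQ$ is reflective, and it remains to
show that $\Fib$ is coreflective in $\cQ$.

For $E\in\cQ$, let $E^\circ$ be the full subcategory of objects $e$ at which (a) holds.
Suppose $e'\to e$ lies over $f:V\to X$ and $e\in E^\circ$. Given $g:W\to V$, lift $fg$ to
$e''\to e$. By (b) this factors through a lift $e''\to e'$ of $g$. So $e'\in E^\circ$, and it
follows that $E^\circ$ is fibered in groupoids. Any map to $E$ from a category fibered in
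groupoids carries lifts to lifts, so it lands in $E^\circ$. Thus $E\mapsto E^\circ$ is right
adjoint to the inclusion.
\end{proof}

\end{document}
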